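\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Step}[1]{\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean field games without a selected equilibrium]{On the nonexistence of the vanishing common noise and large population limits in smooth mean field games}
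\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two standard ways to choose among the equilibria of a mean field game: one adds a common noise and lets it vanish, or one lets the number of players in the finite game tend to infinity. We prove that in general neither limit exists. Our games are set in $\R^3$ and have smooth data, a quadratic Hamiltonian and non-degenerate idiosyncratic noise. The agents interact only at the terminal time, through one scalar moment. The equilibrium is unique for every positive intensity of the common noise, and so is the open-loop Nash equilibrium for every number of players. In a first example, for an open set of initial distributions, these equilibria converge to two different deterministic equilibria along two subsequences. In a second example they fail to converge for every initial distribution. We also deduce that the three-dimensional Burgers system, with smooth compactly supported force and initial datum, need not have an inviscid limit in the sense of distributions.
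\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFG) were introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC} as limits of differential games with many players. For monotone data this interpretation is well understood: the equilibrium is unique, the master equation has a classical solution, and the $N$-player equilibria converge (cf.~\cite{CDLL}). Without monotonicity, the master equation develops shocks and the MFG has several equilibria. Compactness arguments still show that limit points of $N$-player equilibria are equilibria of the MFG in a weak sense (cf.~\cite{Fischer,Lacker16,Lacker20}). They do not say whether there is only one limit point.

It often happens that the MFG has several equilibria while the $N$-player game has exactly one. For games of linear-quadratic type, an arbitrarily small common noise also restores uniqueness (cf.~\cite{Foguen}). This leads to the \emph{selection problem}: do these unique equilibria converge as $N\to\infty$, or as the common noise vanishes, and if so, to which equilibrium? We refer to \cite{CD,DFT,DJS} for formulations of this question. The present paper answers its first half in the negative.

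\noindent{\bf Known selection results.} Convergence was proved for two-state models in \cite{CDFP,BZ}. Delarue and Foguen Tchuendom \cite{DFT} treated a one-dimensional linear-quadratic game, and showed that the vanishing common noise limit and the limit of the open-loop equilibria exist and agree. In these works the master equation reduces to a scalar conservation law, and the limit is given by its entropy solution. It is pointed out in \cite{DFT} that in higher dimension one obtains a non-conservative hyperbolic system instead, and selection in that setting is left open there.

Later progress has relied on a potential structure. Cecchin and Delarue \cite{CeD} studied vanishing common noise for finite state potential games, and Cecchin and Dianetti \cite{CeDi} studied convergence for linear-quadratic potential games. Very recently, Daudin, Jackson and Seeger \cite{DJS} obtained a selection principle for a class of submodular potential games, for generic initial conditions. In the negative direction, it is known that some equilibria of a MFG are not limits of $N$-player equilibria (cf.~\cite{NST}). All of this is compatible with the hope that, for smooth data, both limits exist for most initial distributions. We are not aware of an earlier result that excludes this.

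\noindent{\bf Our contributions.} We consider agents in $\R^3$ with dynamics and cost
\begin{equation}\label{game}\tag{G}
\left\{
\begin{aligned}
&\dd X_s=\big(\alpha_s+(\beta(T-s)\cdot\alpha_s)\,e_3\big)\dd s+\sqrt2\dd W_s+\sqrt{2\eps}\dd W^0_s,\\
&J(\alpha)=\E\Big[\int_0^T\tfrac12|\alpha_s|^2\dd s+X_T\cdot G(\sigma(m_T))\Big],\qquad \sigma(m):=\int_{\R^3}x_3\dd m(x).
\end{aligned}
\right.
\end{equation}
Here $W^0$ is the common noise and $m_T$ is the final distribution of the population. The functions $\beta=(\beta_1,\beta_2,0)$ and $G=(G_1,G_2,0)$ are smooth, and bounded together with all their derivatives. The game has a unique equilibrium for every $\eps>0$. Its $N$-player version, without common noise, has a unique open-loop Nash equilibrium for every $N\ge2$. We prove the following.
\begin{enumerate}
\item For some $\beta,G$ and an open set of initial distributions, both families of equilibria converge to one deterministic equilibrium along a subsequence, and to a different one along another subsequence (Theorem \ref{thm:open}).
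\item For some $\beta,G$, there is \emph{no} initial distribution for which either family converges in law (Theorem \ref{thm:all}).
\item For some smooth compactly supported force and initial datum, independent of $\eps$, the solutions of $\partial_t\sU+(\sU\cdot\nabla)\sU=\eps\Delta\sU+F$ in $\R^3$ do not converge in the sense of distributions as $\eps\to0$ (Corollary \ref{cor:burgers}).
\end{enumerate}

We build on two ideas of Graber and M\'esz\'aros \cite{GM}. The first is that, when the terminal cost factors through a statistic $\sigma(m)$, equilibria are characteristics of a nonlinear transport equation. The second comes from their example in \cite[Section 4.4]{GM}, where two shocks collide and a rarefaction wave issues from the collision point. They use it to show that an entropy solution need not be an equilibrium. We use such a wave as a magnifying glass: it spreads the inner structure of the collision over an open set.

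For \eqref{game} the transport equation is a $2\times2$ system in one space variable. We steer two shocks towards each other, so that they come to rest just as they touch. If they stop at the same time, they merge. If one stops earlier, it has time to diffuse, and the other overruns only half of it. The difference lives on a layer of width $\sqrt\eps$, and the rarefaction wave makes it macroscopic. Which shock stops last can be changed by a perturbation of $\beta$ that is arbitrarily small in $C^\infty$, and such a perturbation has almost no effect at any fixed $\eps$. Baire's theorem then gives data for which both scenarios recur as $\eps\to0$.

Alternating perturbations at finer and finer scales is a known way of destroying a limit. It has been used for Gibbs measures at zero temperature \cite{vER,CRL}, and for the vanishing diffusivity limit of a passive scalar in a rough velocity field \cite{CCS}. In our examples the data are smooth, and the singularities are produced by the game. We also use the representation of monotone solutions as distribution functions of particles, for which see \cite{BT,JR}. Our system is not strictly hyperbolic, so the convergence theorem of Bianchini--Bressan \cite{BB} does not apply to it.

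Section \ref{sec:setup} defines the games and derives the transport system. Section \ref{sec:pde} analyzes the collision and the rarefaction wave. Section \ref{sec:main} contains the statements and proofs of the main theorems, and Section \ref{sec:burgers} treats the Burgers system.

\section{Preliminaries and the setup for the games}\label{sec:setup}

\subsection{Preliminaries}

We fix $T=3$. The time of the game is $s\in[0,T]$, and $t=T-s$ is the time that remains. On $\R^2$ we use the maximum norm. We write $[\xi]:=\min(\max(\xi,0),1)$ and
\[
\cD:=\{(u,v):0\le v\le u\le1\}.
\]
The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives. We fix $\chi\in C^\infty(\R)$ such that $\chi=0$ on $(-\infty,-\frac12]$, $\chi'>0$ on $(-\frac12,\frac12)$, and $\chi(\xi)+\chi(-\xi)=1$.

We shall use the following classical result (cf.~\cite[Chapter VII]{LSU} and \cite{MPY,Delarue}). Let $\eps>0$ and $\Pi_0\in C_b^\infty(\R^n;\R^k)$, and let $\mathfrak b:[0,T]\times\R^k\to\R^n$ be smooth and affine in its second variable. Then
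\begin{equation}\label{eq:Pi}
\partial_t\Pi+(\mathfrak b(t,\Pi)\cdot\nabla)\Pi=\eps\Delta\Pi,\qquad\Pi(0,\cdot)=\Pi_0,
\end{equation}
has a unique classical solution that is bounded with bounded derivatives. The same is true if a smooth compactly supported source is added. Four consequences will be needed.
\begin{enumerate}
\item[(P1)] For a Brownian motion $W$ in a filtration $(\cF_s)$ and a given starting point, the system
\[
\dd X_s=-\mathfrak b(T-s,P_s)\dd s+\sqrt{2\eps}\dd W_s,\qquad P_s=\E[\Pi_0(X_T)\,|\,\cF_s]
\]
has a unique solution, and $P_s=\Pi(T-s,X_s)$. Indeed, $P_s-\Pi(T-s,X_s)$ vanishes at $T$, and its drift is bounded by a constant times its norm.
\item[(P2)] By (P1), $\Pi$ takes values in the closed convex hull of the range of $\Pi_0$.
\item[(P3)] For $\eps\le1$ we have $|\nabla\Pi|\le C/\eps$, where $C$ depends only on the dimensions and on bounds for $\Pi_0$, $\nabla\Pi_0$ and $\mathfrak b(t,\Pi)$. This follows from Duhamel's formula on time intervals whose length is a small multiple of $\eps$.
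\item[(P4)] For fixed $\eps$, the solution depends continuously on the coefficients of $\mathfrak b$, in the uniform norms. This follows from the maximum principle and Gr\"onwall's lemma, applied to the difference of two solutions.
\end{enumerate}

\subsection{The games and the derivation of the transport system}

Let $w_0=(u_0,v_0)\in C_b^\infty(\R;\cD)$, and take
\[
G:=(1-u_0,\,v_0,\,0)
\]
in \eqref{game}. The Hamiltonian is $\frac12|p+p_3\beta(t)|^2$, which is uniformly convex in $p$ because $\beta\cdot e_3=0$. All controls are progressively measurable and square integrable.

\begin{definition}
Let $X_0$ have law $m_0\in\sP_2(\R^3)$, with $X_0,W,W^0$ independent. A control $\alpha$, adapted to $(X_0,W,W^0)$, is an \emph{equilibrium with common noise $\eps>0$} if it minimizes $J$ when $m_T$ is frozen at the conditional law, given $W^0$, of its own final state. For $\eps=0$ we drop $W^0$ from this definition.
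\end{definition}

\begin{definition}
In the \emph{$N$-player game}, player $i$ starts from a point $x^{N,i}\in\R^3$ and follows the dynamics in \eqref{game} with $\eps=0$ and a Brownian motion $W^i$. These Brownian motions are independent. Her control is adapted to $(W^1,\dots,W^N)$, and her cost is $J$ with $m_T$ replaced by $\frac1{N-1}\sum_{j\ne i}\delta_{X^j_T}$. An \emph{open-loop Nash equilibrium} is an $N$-tuple of controls, each of which is optimal when the others are kept fixed.
\end{definition}

Set
\[
\varphi(t,u,v):=\beta_1(t)(1-u)+\beta_2(t)v .
\]
Both games are governed by the following transport system for $w=(u,v)$:
\begin{equation}\label{eq:TS}\tag{TS}
\partial_tw+\varphi(t,w)\,\partial_\xi w=\eps\,\partial^2_\xi w,\qquad w(0,\cdot)=w_0 .
\end{equation}
The next notion lets us treat them together.

\begin{definition}
An \emph{$\eps$-trajectory} is a pair $(\xi,Y)$ of processes on $[0,T]$, adapted to a filtration $(\cF_s)$ with $\cF_0$ trivial, such that $Y=(Y^1,Y^2)$ is a continuous $\cD$-valued martingale and
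\[
\dd\xi_s=-\varphi(T-s,Y_s)\dd s+\sqrt{2\eps}\dd B_s
\]
for an $(\cF_s)$-Brownian motion $B$.
\end{definition}

\begin{proposition}\label{prop:games}
\begin{enumerate}
\item For every $\eps>0$ and $m_0$ there is a unique equilibrium with common noise. It is $\alpha^\eps=-(1-Y^1,Y^2,0)$, where $(\xi,Y)$ is the $\eps$-trajectory with $\xi_0=\sigma(m_0)$ and $Y_s=w(T-s,\xi_s)$, driven by $W^0\cdot e_3$.
\item For every $N\ge2$ there is a unique open-loop Nash equilibrium. It has the form $\alpha^{N,i}=-(1-Y^{i,1},Y^{i,2},0)$ with $\cD$-valued martingales $(Y^{i,1},Y^{i,2})$. Their average $Y$ and the process $\xi=\frac1N\sum_iX^i\cdot e_3$ form a $\frac1N$-trajectory.
\item Suppose in (2) that the empirical variance of the numbers $x^{N,i}\cdot e_3$ is at most $N^{1/4}$. There are $c_0>0$ and $N_0$, depending only on $\beta$ and $w_0$, such that for $N\ge N_0$,
\begin{equation}\label{eq:bad}
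\Prob\big(|Y_T-w_0(\xi_T)|>N^{-3/2}\big)\le\exp(-c_0N^{3/2}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Freeze $m_T$ and put $P_s=\E[G(\sigma(m_T))\,|\,\cF_s]$. Since $G\cdot e_3=0$, the cost equals $\E\int_0^T(\frac12|\alpha_s|^2+P_s\cdot\alpha_s)\dd s$ plus a term that does not depend on $\alpha$. Its unique minimizer is $\alpha=-P$.

In (1), $P$ is adapted to $W^0$. The equilibrium condition therefore says that $\xi_s=\E[X_s\cdot e_3\,|\,W^0]$ and $Y_s=\E[w_0(\xi_T)\,|\,\cF_s]$ solve the system in (P1), with $n=1$ and $\mathfrak b=\varphi$.

In (2), put $\xi^i=X^i\cdot e_3$. The Nash condition reads
\[
\dd\xi^i_s=-\varphi(T-s,Y^{i,1}_s,Y^{i,2}_s)\dd s+\sqrt2\,e_3\cdot\dd W^i_s,\qquad
(Y^{i,1}_s,Y^{i,2}_s)=\E\Big[w_0\Big(\xi_T-\frac{\xi^i_T-\xi_T}{N-1}\Big)\,\Big|\,\cF_s\Big].
\]
This is uniquely solvable by (P1) with $n=N$. Since $\varphi$ is affine, averaging over $i$ gives a $\frac1N$-trajectory.

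For (3), expand $w_0$ around $\xi_T$. The first order terms cancel in the average. As the drifts are bounded, we get
\[
|Y_T-w_0(\xi_T)|\le\frac C{N^3}\sum_i|\xi^i_T-\xi_T|^2\le\frac C{N^2}\Big(N^{1/4}+\frac1N\sum_i|W^i_T\cdot e_3|^2\Big).
\]
For large $N$, the event in \eqref{eq:bad} thus requires $\sum_i|W^i_T\cdot e_3|^2\ge N^{3/2}/(2C)$. We conclude by Markov's inequality, because $\E\exp(\frac1{4T}\sum_i|W^i_T\cdot e_3|^2)=2^{N/2}$.
\end{proof}

We denote by $\cT_N$ the set of all $\frac1N$-trajectories that arise either from (1) with $\eps=1/N$, or from (2) with initial positions as in (3). For $N\ge N_0$, the bound \eqref{eq:bad} holds on all of $\cT_N$.

\section{A collision of two shocks followed by a rarefaction wave}\label{sec:pde}

\subsection{The data}

Let $\cX$ be the set of pairs $(a,b)\in C^\infty(\R)^2$ that vanish outside $[0,1]$ and satisfy
\[
0\le a,b\le4,\qquad\int_0^1a\dd t=\int_0^1b\dd t=3 .
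\]
With the $C^\infty$ topology, $\cX$ is nonempty and completely metrizable. Put $c(t):=\chi'(t-\frac32)$. This function is positive on $(1,2)$, vanishes elsewhere, and has integral $1$. For $(a,b)\in\cX$ and a constant $K>0$, we define
\begin{equation}\label{eq:beta}
\beta_1(t):=2a(t)+2Kc(t-1),\qquad\beta_2(t):=c(t)-2b(t).
\end{equation}
The speed in \eqref{eq:TS} is then
\begin{equation}\label{eq:phi}
\varphi(t,u,v)=
\begin{cases}
2a(t)(1-u)-2b(t)v,&0\le t\le1,\\
c(t)\,v,&1\le t\le2,\\
2Kc(t-1)(1-u),&2\le t\le3.
\end{cases}
\end{equation}
We write $w^\eps=(u^\eps,v^\eps)$ for the solution of \eqref{eq:TS} with the initial datum
\[
w_*(\xi):=\big(\chi(\xi+3),\,\chi(\xi-3)\big).
\]
If the two fronts did not interact, their centers at time $t\le1$ would be
\[
\ell(t):=-3+\int_0^ta,\qquad r(t):=3-\int_0^tb .
\]
These reach the origin at the times $t_a:=\max\operatorname{supp}a$ and $t_b:=\max\operatorname{supp}b$.

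\begin{definition}
A pair $(a,b)\in\cX$ is \emph{simultaneous} if $t_a=t_b<1$. It is \emph{staggered} if $t_a=1-\tau$ and $t_b=1-2\tau$ for some $\tau>0$.
\end{definition}

\begin{lemma}\label{lem:dense}
The simultaneous pairs are dense in $\cX$, and so are the staggered pairs.
\end{lemma}

\begin{proof}
Let $(a,b)\in\cX$. For small $\tau>0$ and $t_0\in\{1-\tau,1-2\tau\}$, put
\[
a_\tau(t):=(1-e^{-1/\tau})\,\chi\Big(\frac{1-t}\tau-4\Big)a(t)+\frac{d_\tau}\tau\,\chi'\Big(\frac{t-t_0}\tau+\frac12\Big),
\]
where $d_\tau>0$ is chosen so that $\int a_\tau=3$. The two terms have disjoint supports, and $\max\operatorname{supp}a_\tau=t_0$. Since $a$ vanishes to infinite order at $1$, we have $d_\tau=O(\tau^n)$ for every $n$, and $a_\tau\to a$ in $C^\infty$. Moreover $0\le a_\tau\le4$ for small $\tau$. We treat $b$ in the same way, and choose the two values of $t_0$ as required.
\end{proof}

\subsection{The two outcomes of the collision}

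Let $Z,Z',Z''$ be independent standard Gaussian variables. Let $\Phi$ and $\Psi$ be the distribution functions of $Z$ and of $Z+Z'_+$. Then $\Theta:=\Phi\circ\Psi^{-1}$ extends to an increasing homeomorphism of $[0,1]$. The formula for Gaussian orthant probabilities gives
\begin{equation}\label{eq:kappa}
\int_0^1\Theta=\Prob(Z''\le Z+Z'_+)=\frac12+\kappa,\qquad\kappa:=\frac1{2\pi}\arcsin\frac1{\sqrt3}=0.0979\ldots
\end{equation}

\begin{theorem}\label{thm:pde}
Let $(a,b)$ be simultaneous or staggered. Then $\partial_\xi u^\eps$ and $\partial_\xi v^\eps$ are nonnegative, and for $1\le t\le2$ they are bounded by $C/\sqrt\eps$, where $C$ depends on $(a,b)$. As $\eps\to0$ we have, uniformly in $\xi\in\R$,
\[
v^\eps(2,\xi)=[\xi]+o(1),
\]
and
\begin{enumerate}
\item $u^\eps(2,\xi)\le[\xi]+o(1)$ if $(a,b)$ is simultaneous;
\item $u^\eps(2,\xi)\ge\Theta([\xi])-o(1)$ if $(a,b)$ is staggered.
\end{enumerate}
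\end{theorem}

We use the following observation repeatedly. Suppose that $\partial_tf+\gamma(t,\xi)\partial_\xi f=\eps\partial_\xi^2f$, with $f$ and $\gamma$ in $C_b^\infty$, and that $f(0,\cdot)$ is a distribution function. Then $\partial_\xi f$ solves the Fokker--Planck equation with drift $\gamma$. Hence $f(t,\cdot)$ is the distribution function at time $t$ of a diffusion with drift $\gamma$ and volatility $\sqrt{2\eps}$. We call this diffusion the \emph{particle} of $f$.

The proof of the theorem needs an estimate on the width of a single front.

\begin{lemma}\label{lem:front}
Let $k\ge0$ be smooth, let $A(t)=\int_0^tk$, and let $f$ solve
\begin{equation}\label{eq:scalar}
\partial_tf+2k(t)(1-f)\partial_\xi f=\eps\partial_\xi^2f .
\end{equation}
Assume that $f(0,\cdot)$ is the smooth distribution function of a law with mean $x_0$, supported in $[x_0-\frac{R_0}2,x_0+\frac{R_0}2]$. Let $\zeta_t$ be the position of the particle of $f$, minus $x_0+A(t)$. If $\delta>0$ and $\delta+A(t)\ge R_0$, then
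\begin{equation}\label{eq:front}
\E(|\zeta_t|-\delta)_+\le\int_0^t\frac{\eps\dd t'}{\delta+A(t)-A(t')} .
\end{equation}
In particular, if $A(t)\ge R_0$ and $A(t')<A(t)$ for all $t'<t$, then $\E|\zeta_t|=o(\sqrt\eps)$.
\end{lemma}

\begin{proof}
The drift of $\zeta$ is $k(1-2f)$, which has mean zero. So $\E\zeta_{t'}=0$ for all $t'$. The function $h(t',y):=\E(y-\zeta_{t'})_+$ is a primitive of $f$ in the moving frame, and it solves
\[
\partial_{t'}h+k\,\partial_yh\,(1-\partial_yh)=\eps\,\partial_y^2h .
\]
For $\theta>0$, put $\Lambda_\theta(y):=\max_{0\le p\le1}\{py+\theta p(1-p)\}$. This function equals $y_+$ for $|y|\ge\theta$, and $(y+\theta)^2/(4\theta)$ otherwise. It is $C^{1,1}$ and satisfies
\[
\partial_\theta\Lambda_\theta=\Lambda_\theta'(1-\Lambda_\theta'),\qquad\Lambda_\theta''\le\frac1{2\theta}.
\]
With $\theta(t'):=\delta+A(t)-A(t')$, it follows that
\[
\bar h(t',y):=\Lambda_{\theta(t')}(y)+\int_0^{t'}\frac\eps{2\theta}
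\]
is a supersolution. We have $h(0,y)=y_+$ for $|y|\ge R_0/2$. By convexity, $h(0,y)\le y/2+R_0/4$ for $|y|\le R_0/2$. Since $\theta(0)\ge R_0$, this gives $h(0,\cdot)\le\bar h(0,\cdot)$. The difference $h-\bar h$ is bounded, so the maximum principle yields $h\le\bar h$. Now \eqref{eq:front} follows from the identity
\[
\E(|\zeta_t|-\delta)_+=h(t,-\delta)+h(t,\delta)-\delta .
\]
For the last assertion, take $\delta=\eta\sqrt\eps$ with $\eta>0$. Then
\[
\frac{\E|\zeta_t|}{\sqrt\eps}\le\eta+\int_0^t\frac{\sqrt\eps\dd t'}{\eta\sqrt\eps+A(t)-A(t')} .
\]
The integral tends to $0$ by dominated convergence, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
We drop the superscript $\eps$. Both $u$ and $v$ are distribution functions, and $v\le u$ by (P2). Let $U$ and $V$ be their particles.

\Step1 \emph{Comparison with non-interacting fronts.} On $[0,1]$, let $\hat u$ and $\hat v$ have the same initial data as $u$ and $v$, and solve
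\[
\partial_t\hat u+2a(1-\hat u)\partial_\xi\hat u=\eps\partial_\xi^2\hat u,\qquad
\partial_t\hat v-2b\,\hat v\,\partial_\xi\hat v=\eps\partial_\xi^2\hat v .
\]
Let $\hat U$ and $\hat V$ be their particles, taken independent. Lemma \ref{lem:front} applies with $R_0=1$ to $\hat u$, and also to $1-\hat v(t,-\xi)$.

Since $2bv\,\partial_\xi u\ge0$, the function $u$ is a supersolution of the first equation. Likewise $v$ is a subsolution of the second. Therefore
\begin{equation}\label{eq:order}
u\ge\hat u,\qquad v\le\hat v .
\end{equation}
Define
\[
q(t):=\int v\,\partial_\xi u\dd\xi=\int(1-u)\,\partial_\xi v\dd\xi .
\]
This is the probability that $V_t\le U_t$ when the two are independent, so \eqref{eq:order} gives $q(t)\le\Prob(\hat V_t\le\hat U_t)$. From \eqref{eq:phi} we find $\frac{\rm d}{{\rm d}t}\E U_t=a-2bq$ and $\frac{\rm d}{{\rm d}t}\E V_t=2aq-b$. The $L^1$ distance between two ordered distribution functions is the difference of the means. Hence
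\begin{equation}\label{eq:L1}
\begin{gathered}
\|(u-\hat u)(t)\|_{L^1}=2\int_0^tbq,\qquad\|(v-\hat v)(t)\|_{L^1}=2\int_0^taq,\\
\|(u-v)(t)\|_{L^1}=r(t)-\ell(t)+2\int_0^t(a+b)q .
\end{gathered}
\end{equation}

Next we claim that
\begin{equation}\label{eq:q}
\sup_{[0,t_1]}q=O(\eps)\qquad\text{for every }t_1<t_a .
\end{equation}
Since $\ell(t_1)<0$, there is $\delta>0$ with $\max(\ell(t_1),-2)\le-4\delta$. For $t\le t_1$, apply \eqref{eq:front} with $\delta+(1-\int_0^ta)_+$ in place of $\delta$. It gives
\[
\E\big(\hat U_t-\max(\ell(t),-2)-\delta\big)_+\le\eps/\delta,
\]
and so $\Prob(\hat U_t\ge-2\delta)\le\eps/\delta^2$. In the same way, $\min(r(t),2)\ge0$ gives $\Prob(\hat V_t\le-2\delta)\le\eps/\delta^2$. This proves \eqref{eq:q}.

By Lemma \ref{lem:front},
\begin{equation}\label{eq:sharp}
\E|\hat U_{t_a}|+\E|\hat V_{t_b}|=o(\sqrt\eps).
\end{equation}
After time $t_b$ the particle $\hat V$ has no drift. Also $\int_0^1aq\to0$, by \eqref{eq:q} and dominated convergence. Together with \eqref{eq:L1}, this shows that $V_1\to0$ in probability.

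On $[t_a,1]$ both $u$ and $v$ solve the heat equation. Its kernel at time $1-t_a$ is bounded by $C/\sqrt\eps$. Consequently $|\partial_\xi w(1,\cdot)|\le C/\sqrt\eps$, and an error of size $o(\sqrt\eps)$ in $L^1$ at time $t_a$ becomes an error $o(1)$ in $L^\infty$ at time $1$.

\Step2 \emph{Simultaneous pairs.} We show that
\begin{equation}\label{eq:sim}
\|(u-v)(1)\|_{L^\infty}\to0 .
\end{equation}
Fix a small $\eta>0$. Choose $t',t''\in(t_a-\eta,t_a)$ with $a(t')>0$ and $b(t'')>0$. By Lemma \ref{lem:front},
\[
\E|\hat U_{t'}-\ell(t')|+\E|\hat V_{t''}-r(t'')|=o(\sqrt\eps).
\]
The symmetry of $\chi$ is preserved by the equation, so $\hat u(t,\ell(t))=\frac12$. Thus the drift $a(1-2\hat u)$ of $\hat U-\ell$ points towards the origin. On any time interval, $|\hat U-\ell|$ therefore exceeds its initial value by at most the oscillation of the driving noise. The same holds for $\hat V-r$. With $t_1:=\max(t',t'')$ and
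\[
S:=\sup_{t_1\le t\le t_a}\big(|\hat U_t-\ell(t)|+|\hat V_t-r(t)|\big),
\]
we obtain $\E S\le o(\sqrt\eps)+C\sqrt{\eps\eta}$, where $C$ is an absolute constant.

On $[t_1,t_a]$ we have $q\le\Prob(S\ge r-\ell)$. Since $(r-\ell)'=-(a+b)$,
\[
\int_{t_1}^{t_a}(a+b)q\dd t\le\int_0^\infty\Prob(S\ge x)\dd x=\E S .
\]
We combine this with \eqref{eq:L1} and \eqref{eq:q}, and use that $\eta$ is arbitrary. The result is $\|(u-v)(t_a)\|_{L^1}=o(\sqrt\eps)$, and \eqref{eq:sim} follows from the end of Step 1.

\Step3 \emph{Staggered pairs.} We show that, uniformly in $\xi$,
\begin{equation}\label{eq:stag}
u(1,\xi)\ge\Theta(v(1,\xi))-o(1).
\end{equation}
Put $z=\xi/\sqrt{2\eps\tau}$. Since $t_b<t_a$, we have $\int bq=O(\eps)$ by \eqref{eq:q}. Hence \eqref{eq:L1} and \eqref{eq:sharp} give
\[
u(t_a,\xi)=\mathbf 1_{z>0},\qquad\hat v(t_a,\xi)=\Phi(z),
\]
up to errors $o(\sqrt\eps)$ in $L^1(\mathrm d\xi)$. Here we used that $\hat v$ solves the heat equation on $[t_b,t_a]$, an interval of length $\tau$.

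Because $v\le\min(u,\hat v)$, we get $v(t_a,\xi)\le\mathbf 1_{z>0}\Phi(z)$ up to an error of the same kind. For $z\ne0$, the right-hand side is the distribution function of $Z'_+$. After a further time $\tau$ of heat flow,
\[
u(1,\xi)=\Phi(z)+o(1),\qquad v(1,\xi)\le\Psi(z)+o(1),
\]
uniformly in $\xi$. This implies \eqref{eq:stag}, since $\Theta$ is increasing and uniformly continuous, and $\Theta\circ\Psi=\Phi$.

\Step4 \emph{The rarefaction wave.} On $[1,2]$, put $\mathcal L:=\partial_t+cv\,\partial_\xi-\eps\partial_\xi^2$. Then
\[
\mathcal Lw=0,\qquad\mathcal L(\partial_\xi w)=-c\,\partial_\xi v\,\partial_\xi w\le0 .
\]
So the bound $|\partial_\xi w|\le C/\sqrt\eps$ persists. Comparing $\partial_\xi v$ with solutions of $y'=-cy^2$, we also find
\begin{equation}\label{eq:oleinik}
0\le\partial_\xi v(t,\cdot)\le\min\Big\{\frac C{\sqrt\eps},\ \Big(\int_1^tc\Big)^{-1}\Big\}.
\end{equation}
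In particular $v(2,\cdot)$ is $1$-Lipschitz. The drift of $V$ lies between $0$ and $c$, and $V_1\to0$ in probability. Thus $v(2,\xi)\to0$ for $\xi<0$, and $v(2,\xi)\to1$ for $\xi>1$. Monotonicity and the Lipschitz bound now force $v(2,\xi)\to[\xi]$ uniformly.

Assertion (1) follows from \eqref{eq:sim} and the maximum principle for $u-v$.

For (2), let $\Theta_\eta$ be smooth with $|\Theta_\eta-\Theta|\le\eta$. Then $\mathcal L(u-\Theta_\eta(v))=\eps\,\Theta_\eta''(v)|\partial_\xi v|^2$. By \eqref{eq:stag} and the maximum principle,
\[
u(2,\cdot)-\Theta_\eta(v(2,\cdot))\ge-\eta-o(1)-\|\Theta_\eta''\|_{L^\infty}\int_1^2\eps\|\partial_\xi v(t)\|_{L^\infty}^2\dd t .
\]
By \eqref{eq:oleinik}, the integrand is bounded and tends to $0$ for every $t>1$. So the integral tends to $0$. Since $\eta$ is arbitrary, (2) follows.
\end{proof}

\section{Nonexistence of the two limits}\label{sec:main}

\subsection{Main results}

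Let $m^\eps_T$ be the final distribution at the equilibrium with common noise $\eps$. Let $m^N_T$ be the final empirical measure at the $N$-player equilibrium. In both theorems, the initial positions $x^{N,i}$ are arbitrary points whose empirical measures converge to $m_0$ in $\sP_2(\R^3)$. Such positions satisfy the hypothesis of Proposition \ref{prop:games}(3) for large $N$. We recall that residual subsets of $\cX$ are dense, and in particular nonempty.

\begin{theorem}\label{thm:open}
Let $w_0=w_*$, let $\beta$ be given by \eqref{eq:beta} with $K=3$, and let $I=(3.42,3.48)$. For $(a,b)$ in a residual subset of $\cX$ there are two infinite sets $\mathcal N_1,\mathcal N_2\subset\mathbb N$ such that the following holds whenever $\sigma(m_0)\in I$.

The constant controls $-e_1$ and $-e_2$ are equilibria of the game without common noise. For $j=1,2$, as $N\to\infty$ in $\mathcal N_j$ and with $\eps=1/N$,
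\[
\E\int_0^T|\alpha^{\eps}_s+e_j|^2\dd s\to0,\qquad\frac1N\sum_{i=1}^N\E\int_0^T|\alpha^{N,i}_s+e_j|^2\dd s\to0 .
\]
In particular, neither $m^\eps_T$ nor $m^N_T$ converges in law.
\end{theorem}

\begin{theorem}\label{thm:all}
There are a periodic $w_0\in C_b^\infty(\R;\cD)$ and a constant $K>0$ such that the following holds for $(a,b)$ in a residual subset of $\cX$, with $\beta$ given by \eqref{eq:beta}. For every $m_0\in\sP_2(\R^3)$, the measure $m^\eps_T$ does not converge in law as $\eps\to0$, and $m^N_T$ does not converge in law as $N\to\infty$.
\end{theorem}

\subsection{Stability of trajectories}

The $N$-player trajectories satisfy the terminal condition $Y_T=w_0(\xi_T)$ only up to a polynomially small error. A direct use of Gr\"onwall's lemma would multiply this error by $e^{C/\eps}$. The next lemma applies that factor only to the probability of an exceptional event.

We use the following consequence of It\^o's formula. If $f$ solves the equation in \eqref{eq:TS} and $(\xi,Y)$ is an $\eps$-trajectory, then $D_s:=Y_s-f(T-s,\xi_s)$ has drift
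\begin{equation}\label{eq:drift}
\big(\varphi(T-s,Y_s)-\varphi(T-s,f)\big)\,\partial_\xi f .
\end{equation}

\begin{lemma}\label{lem:stab}
There is a constant $C_*$, depending only on $\chi$, with the following property. If $(a,b)$ is simultaneous or staggered, there are $C,\eps_0>0$ such that, for $\eps\le\eps_0$, every $\eps$-trajectory satisfies
\[
|Y_1-w^\eps(2,\xi_1)|\le C\sqrt\eps+e^{C_*/\eps}\,\Prob\big(|Y_T-w_*(\xi_T)|>\eps^{3/2}\,\big|\,\cF_1\big)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $\delta=\eps^{3/2}$ and $Q_s=\Prob(|Y_T-w_*(\xi_T)|>\delta\,|\,\cF_s)$.

\Step1 Consider $s\in[2,3]$, that is $t\in[0,1]$. By \eqref{eq:phi}, the function
\[
f(t,\xi):=w^\eps\Big(t,\ \xi+2\delta\int_0^t(a+b)\Big)+(\delta,\delta)
\]
solves the equation in \eqref{eq:TS}. By (P3), both components of $\partial_\xi f$ lie in $[0,C'/\eps]$. Here and below, $C'$ denotes constants that depend only on $\chi$, which is possible because $a,b\le4$.

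By \eqref{eq:drift}, the drift of $D^j$ is
\[
-2(aD^1+bD^2)\,\partial_\xi f^j\ge-\frac{C'}\eps\,(D^1_++D^2_+).
\]
Tanaka's formula and Gr\"onwall's lemma give
\[
(D^1_++D^2_+)_s\le e^{C'/\eps}\,\E[(D^1_++D^2_+)_T\,|\,\cF_s]\le2e^{C'/\eps}Q_s .
\]
The same argument with $-\delta$ in place of $\delta$ bounds $Y_s$ from below. At $t=1$ the shift in $f$ equals $12\delta$, and $|\partial_\xi w^\eps(1,\cdot)|\le C/\sqrt\eps$. Therefore
\begin{equation}\label{eq:stab1}
|Y_2-w^\eps(1,\xi_2)|\le C\eps+2e^{C'/\eps}Q_2 .
\end{equation}

\Step2 For $s\in[1,2]$, take $f=w^\eps$. The drift of $D^2$ is $c\,D^2\,\partial_\xi v^\eps$, which has the sign of $D^2$. Thus $|D^2|$ is a submartingale. The drift of $D^1$ is $c\,D^2\,\partial_\xi u^\eps$, which is bounded by $Cc\,|D^2|/\sqrt\eps$. It follows that
\[
|D_1|\le(1+C/\sqrt\eps)\,\E\big[|D_2|\,\big|\,\cF_1\big].
\]
Inserting \eqref{eq:stab1} proves the lemma, with $C_*=C'+1$.
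\end{proof}

For the last stage, given $f_0\in C_b^\infty(\R)$, let $f$ solve \eqref{eq:scalar} on $[2,3]$ with $k=Kc(\cdot-1)$ and $f(2,\cdot)=f_0$. We write $\mathcal S^\eps f_0:=f(3,\cdot)$. For a constant $\delta$, a direct computation gives
\begin{equation}\label{eq:galilei}
\mathcal S^\eps(f_0+\delta)(\xi)=\mathcal S^\eps f_0(\xi+2K\delta)+\delta .
\end{equation}

\begin{lemma}\label{lem:last}
There is a constant $C$, depending on $f_0$ and $K$, such that for $\eps\le1$, for every $\eps$-trajectory and for either sign,
\[
\pm\big(Y^1_0-\mathcal S^\eps f_0(\xi_0)\big)\le e^{C/\eps}\,\E\big(\pm(Y^1_1-f_0(\xi_1))\big)_+ .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the process $D_s=Y^1_s-f(T-s,\xi_s)$ has drift $-2kD\,\partial_\xi f$. By (P3), this is bounded by $C|D|/\eps$. Apply Tanaka's formula and Gr\"onwall's lemma to $(\pm D)_+$.
\end{proof}

\subsection{Oscillation between two deterministic equilibria}

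\begin{proof}[Proof of Theorem \ref{thm:open}]
Throughout, $\eps=1/N$.

\Step1 The control $-e_1$ leads to $\sigma(m_T)=\sigma(m_0)-12$, where $G=e_1$. The control $-e_2$ leads to $\sigma(m_T)=\sigma(m_0)+5$, where $G=e_2$. The best response to $m_T$ is $-G(\sigma(m_T))$, so both controls are equilibria.

Put $y_1=(0,0)$ and $y_2=(1,1)$, and define
\[
\Delta_{N,j}(a,b):=\sup\big\{|Y_0-y_j|:\ (\xi,Y)\in\cT_N,\ \xi_0\in I\big\}.
\]
For fixed $N$, this is a continuous function on $\cX$. To see this, apply (P4) to the two systems in the proof of Proposition \ref{prop:games}.

\Step2 We show that $\Delta_{N,1}(a,b)\to0$ for simultaneous pairs. Let $f_0$ be the convolution of $[\xi]$ with a smooth probability density supported in $[-0.005,0]$. Then $f_0(\xi)\ge[\xi]$, and $f_0$ is the distribution function of a law with mean at least $0.495$. Lemma \ref{lem:front}, with $R_0=K=3$, shows that $\mathcal S^\eps f_0\to0$ uniformly on $(-\infty,3.49]$.

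Fix $\delta\in(0,10^{-3})$. By Theorem \ref{thm:pde}(1), Lemma \ref{lem:stab} and \eqref{eq:bad}, for large $N$ and on all of $\cT_N$,
\[
\E\big(Y^1_1-f_0(\xi_1)-\delta\big)_+\le\exp(C_*N-c_0N^{3/2}).
\]
Lemma \ref{lem:last} and \eqref{eq:galilei} then give
\[
0\le Y^2_0\le Y^1_0\le\mathcal S^\eps f_0(\xi_0+6\delta)+\delta+o(1)=\delta+o(1),
\]
uniformly for $\xi_0\in I$. The claim follows because $\delta$ is arbitrary.

\Step3 We show that $\Delta_{N,2}(a,b)\to0$ for staggered pairs. Now let $f_0$ be the convolution of $\Theta([\xi])$ with a smooth probability density supported in $[0,0.005]$. Then $f_0(\xi)\le\Theta([\xi])$. By \eqref{eq:kappa}, the corresponding law has mean at most $\frac12-\kappa+0.005<0.408$. Hence $\mathcal S^\eps f_0\to1$ uniformly on $[3.41,\infty)$. Arguing as in Step 2, with Theorem \ref{thm:pde}(2), we obtain
\[
Y^1_0\ge\mathcal S^\eps f_0(\xi_0-6\delta)-\delta-o(1)=1-\delta-o(1).
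\]
Thus $Y^1_0\to1$, uniformly for $\xi_0\in I$.

Since $Y^1$ is a martingale, \eqref{eq:phi} gives $\E|\xi_1-\xi_0|\le6(1-Y^1_0)+\sqrt{2\eps}\to0$. As $\xi_0>3$, Lemma \ref{lem:stab}, \eqref{eq:bad} and Theorem \ref{thm:pde} yield
\[
Y^2_0=\E\,Y^2_1=\E\,[\xi_1]+o(1)\to1,
\]
again uniformly.

\Step4 For $n\ge2$ and $j=1,2$, the set
\[
\mathcal O_{n,j}:=\bigcup_{N\ge n}\big\{(a,b)\in\cX:\ \Delta_{N,j}(a,b)<1/n\big\}
\]
is open by Step 1. It is dense by Steps 2 and 3 and Lemma \ref{lem:dense}. The intersection of all these sets is therefore residual. For a pair in the intersection, $\Delta_{N,j}\to0$ along an infinite set $\mathcal N_j$.

Finally,
\[
|\alpha^\eps_s+e_1|^2\le Y^1_s+Y^2_s,\qquad|\alpha^\eps_s+e_2|^2\le2-Y^1_s-Y^2_s,
\]
and the same bounds hold for the averages over the $N$ players. The right-hand sides are martingales, so their expectations are at most $2\Delta_{N,1}$ and $2\Delta_{N,2}$. This gives the convergence of the controls. Along $\mathcal N_j$, the measures $m_T^{\eps}$ and $m_T^N$ then converge in probability to the final law generated by $-e_j$, and these two laws are different.
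\end{proof}

\subsection{Non-convergence for every initial distribution}

We repeat the pair of fronts periodically. The two outcomes of the collision then give different averages of $u$, and a strong last stage brings $u$ close to its average everywhere.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Again $\eps=1/N$.

\Step1 \emph{The data.} Let $M=\max(8,\sup c)$, so that $|\varphi|\le M$ on $[0,2]\times\cD$. Fix $L>4M$ with $(L/2-2M)^2/8>C_*$. Every $\eps$-trajectory satisfies
\begin{equation}\label{eq:exit}
\Prob\big(|\xi_T-\xi_1|>L/2\,\big|\,\cF_1\big)\le2\exp\Big(-\frac{(L/2-2M)^2}{8\eps}\Big)=o(e^{-C_*/\eps}).
\end{equation}
Put $\rho_0(\xi)=\chi(-\xi)$. Let $w_0$ be the $4L$-periodic function with
\[
w_0=w_*\ \text{ on }[-\tfrac{3L}2,\tfrac{3L}2],\qquad w_0=(\rho_0,\rho_0)(\cdot-2L)\ \text{ on }[\tfrac L2,\tfrac{7L}2].
\]
The two formulas agree where they overlap, modulo $4L$.

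Consider the inviscid equation $\partial_t\rho+\varphi(t,\rho,\rho)\partial_\xi\rho=0$ on $[0,2]$, with initial datum $\rho_0$. Its characteristics are
\[
y\mapsto y+2\int_0^ta+\rho_0(y)\int_0^t(c-2a-2b).
\]
The last integral is nonpositive and $\rho_0'\le0$, so these maps have derivative at least $1$. Hence $\rho$ is smooth with bounded derivatives. At $t=2$ the map is $y\mapsto y+6-11\rho_0(y)$. Thus $\rho(2,\cdot)$ does not depend on $(a,b)$. It equals $1$ on $(-\infty,-7]$ and $0$ on $[7,\infty)$.

Define continuous $4L$-periodic functions $f_-$ and $f_+$ by
\[
f_-(\xi)=[\xi],\quad f_+(\xi)=\Theta([\xi])\quad\text{on }[-L,L],\qquad f_\pm(\xi)=\rho(2,\xi-2L)\quad\text{on }[L,3L].
\]
Let $\mu$ be the average of $f_-$, and set
\[
\delta:=\frac\kappa{32L},\qquad K:=\frac{2L}\delta .
\]
By \eqref{eq:kappa}, the average of $f_+$ is $\mu+8\delta$.

\Step2 \emph{The first two stages.} Let $(\xi,Y)\in\cT_N$, and put $Q=\Prob(|Y_T-w_0(\xi_T)|>\eps^{3/2}\,|\,\cF_1)$. We claim that
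\begin{equation}\label{eq:per}
\begin{aligned}
Y^1_1&\le f_-(\xi_1)+o(1)+e^{C_*/\eps}Q&&\text{if $(a,b)$ is simultaneous,}\\
Y^1_1&\ge f_+(\xi_1)-o(1)-e^{C_*/\eps}Q&&\text{if $(a,b)$ is staggered,}
\end{aligned}
\end{equation}
where $o(1)$ is deterministic and uniform on $\cT_N$.

Translating $\xi$ by a multiple of $4L$ gives another $\eps$-trajectory with the same $Q$. It is therefore enough to consider the events $\{\xi_1\in[-L,L]\}$ and $\{\xi_1\in[L,3L]\}$, both of which belong to $\cF_1$.

On the first event, $w_0(\xi_T)=w_*(\xi_T)$ unless $|\xi_T-\xi_1|>L/2$. So \eqref{eq:per} follows from Lemma \ref{lem:stab}, \eqref{eq:exit} and Theorem \ref{thm:pde}.

On the second event, put $D_s=Y_s-(\rho,\rho)(T-s,\xi_s-2L)$ for $s\in[1,3]$. Its drift is bounded by $C(|D|+\eps)$, so $|D_1|\le C(\eps+\E[|D_T|\,|\,\cF_1])$. Moreover $D_T=Y_T-w_0(\xi_T)$ unless $|\xi_T-\xi_1|>L/2$. Hence $|D_1|\le o(1)+CQ$, which proves \eqref{eq:per} in this case as well.

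\Step3 \emph{The last stage.} Let $f_0$ be smooth and $4L$-periodic. Equation \eqref{eq:scalar} preserves its average. Comparing $\partial_\xi f$ with solutions of $y'=2ky^2$ gives $\partial_\xi\mathcal S^\eps f_0\ge-1/(2K)$. So $\mathcal S^\eps f_0$ differs from the average of $f_0$ by at most $2L/K=\delta$.

For a simultaneous pair, choose $f_0$ with $f_-+\delta/2\le f_0\le f_-+\delta$. For a staggered pair, choose it with $f_+-\delta\le f_0\le f_+-\delta/2$. By \eqref{eq:per}, \eqref{eq:bad} and Lemma \ref{lem:last}, we get for all large $N$
\begin{equation}\label{eq:gap}
\sup_{\cT_N}Y^1_0<\mu+3\delta,\qquad\text{respectively}\qquad\inf_{\cT_N}Y^1_0>\mu+5\delta .
\end{equation}

\Step4 For fixed $N$, each inequality in \eqref{eq:gap} defines an open subset of $\cX$, by (P4). As in Step 4 of the previous proof, there is a residual set of pairs for which each of the two inequalities holds for infinitely many $N$.

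In both games, the expected increment of the mean of the first coordinate over $[0,T]$ is $-T(1-Y^1_0)$. So for such a pair, and for any $m_0$, neither $\E\int x_1\dd m^\eps_T$ nor $\E\int x_1\dd m^N_T$ converges. The expected second moments of these measures are bounded, so convergence in law would imply convergence of the expected means. This completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Both theorems extend to every dimension larger than three, by adding coordinates that do not enter the terminal cost. We do not know whether there are such examples in dimension two.
\item The coefficient $\beta$ depends on time and is not analytic, and the set $\cX$ is tuned so that the two fronts meet exactly. Our results do not exclude a selection principle for analytic data, or for generic data.
\item As in \cite{DFT}, the $N$-player equilibria are in open-loop form. We make no claim about closed-loop equilibria.
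\end{enumerate}
\end{remark}

\section{An application to the Burgers system}\label{sec:burgers}

A rotating frame moves the time dependence from the Hamiltonian to a force. In terms of games, the system below corresponds to the Hamiltonian $\frac12|p|^2$, a running cost $x\cdot F(t,\bar m)$ and a terminal cost $x\cdot\sU_0(\bar m)$, where $\bar m$ is the mean of the population.

\begin{corollary}\label{cor:burgers}
There are $\sU_0\in C_c^\infty(\R^3;\R^3)$ and $F\in C_c^\infty(\R\times\R^3;\R^3)$ such that the bounded classical solutions of
\[
\partial_t\sU^\eps+(\sU^\eps\cdot\nabla)\sU^\eps=\eps\Delta\sU^\eps+F,\qquad\sU^\eps(0,\cdot)=\sU_0,
\]
do not converge as $\eps\to0$ at any point of $(3,4)\times B_1$. Nor do they converge in the sense of distributions on any nonempty open subset of it.
\end{corollary}

\begin{proof}
\Step1 Take $w_0$, $K$ and a pair $(a,b)$ from the residual set in the proof of Theorem \ref{thm:all}. Formula \eqref{eq:beta} defines $\beta$ for all $t$, and $\beta=0$ outside $[0,3]$. Let $(u,v)$ solve \eqref{eq:TS} on $[0,4]$ with this periodic datum. For the equilibrium with common noise we have $Y_0^1=u(3,\xi_0)$, and $\xi_0$ is arbitrary. So by \eqref{eq:gap} and the maximum principle, $u<\mu+3\delta$ on $[3,4]\times\R$ along one sequence $\eps\to0$, and $u>\mu+5\delta$ there along another.

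Fix $\lambda>\sup|\beta|$. Define a unit vector and a skew-symmetric matrix by
\[
\gamma:=\frac\beta\lambda+\sqrt{1-\frac{|\beta|^2}{\lambda^2}}\;e_3,\qquad\Omega:=\tfrac12\big(\gamma'\gamma^\top-\gamma\gamma'^\top\big).
\]
Let $O(t)\in SO(3)$ solve $O'=-O\Omega$ with $O(0)=\mathrm{Id}$. Put $\Sigma=O\Omega O^\top$ and $n=O\gamma$. Since $\Omega\gamma=\gamma'/2$, we have
\[
O'=-\Sigma O,\qquad n'=\Sigma n=-\Sigma^\top n,\qquad|n|=1,\qquad O^\top n=\gamma .
\]
Set $p=\lambda(1-u,v,0)$, so that $\gamma\cdot p=\varphi(t,u,v)$, and define
\[
\bar\sU(t,x):=\Sigma(t)x+O(t)\,p\big(t,n(t)\cdot x\big).
\]
The identities above give
\[
\partial_t\bar\sU+(\bar\sU\cdot\nabla)\bar\sU-\eps\Delta\bar\sU
=(\Sigma'+\Sigma^2)x+O\big(\partial_tp+(\gamma\cdot p)\partial_\xi p-\eps\partial_\xi^2p\big)=(\Sigma'+\Sigma^2)x .
\]
For $t\ge3$ we have $\bar\sU\cdot O(3)e_1=\lambda(1-u)$. Thus $\bar\sU$ fails to converge in both of the required senses.

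\Step2 It remains to localize. Let $\omega\in C_c^\infty(\R^3)$ equal $1$ on $B_1$. For $R\ge1$, set
\[
\sV(t,x)=\omega(x/R)\,\Sigma(t)x,\qquad F=\partial_t\sV+(\sV\cdot\nabla)\sV,\qquad\sU_0(x)=\omega(x/R)\,\bar\sU(0,x).
\]
These functions do not depend on $\eps$. Below, $t\le4$ and $\eps\le1$, and all constants are independent of $R$ and $\eps$.

The difference $D=\sU^\eps-\sV$ solves
\[
\partial_tD+(\sU^\eps\cdot\nabla)D+(D\cdot\nabla)\sV=\eps\Delta D+\eps\Delta\sV .
\]
We have $\sV(0,\cdot)=0$ and $|\nabla\sV|+|\Delta\sV|\le C$. Hence $|D|\le C$, and so $|\sU^\eps|\le C(1+|x|)$.

In $B_R$, the difference $\tilde D=\sU^\eps-\bar\sU$ vanishes at $t=0$, is bounded by $CR$, and solves
\[
\partial_t\tilde D+(\sU^\eps\cdot\nabla)\tilde D+(\tilde D\cdot\nabla)\bar\sU=\eps\Delta\tilde D .
\]
By (P3), $|\nabla\bar\sU|\le C/\eps$. Let $x\in B_1$, and consider the diffusion $\dd X_s=-\sU^\eps(t-s,X_s)\dd s+\sqrt{2\eps}\dd W_s$ started at $x$. It\^o's formula, applied up to the exit time from $B_R$, gives
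\[
|\tilde D(t,x)|\le CR\,e^{C/\eps}\,\Prob\Big(\sup_{s\le t}|X_s|\ge R\Big).
\]
The drift grows at most linearly, so $\sup_{s\le t}|X_s|\le C(1+\sqrt\eps\sup_{s\le4}|W_s|)$. For large $R$, the probability is therefore at most $Ce^{-R^2/(C\eps)}$. Fixing $R$ large enough, we conclude that $\sU^\eps-\bar\sU\to0$ uniformly on $[0,4]\times B_1$. The corollary now follows from Step 1.
\end{proof}

\end{document}
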